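\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the Lieb-Robinson bound for localized frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lieb-Robinson bound of Bachmann and De~Nittis for interacting fermions in the continuum. We read the anticommutator as the difference of two solutions of the Heisenberg equation, so that the bound expresses Lipschitz dependence on the initial data. One scalar Gr\"onwall inequality then replaces the iterated Duhamel series and its sums over chains of sets. The prefactor and the decay rate are unchanged, the velocity is at most half of the original one, and only the two-point case of the original assumption is used. The same Lipschitz estimate yields the dynamics in infinite volume.
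\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the rigorous theory of interacting electrons on a lattice rests on the Lieb-Robinson bound~\cite{LR}, which says that a local perturbation spreads at a finite speed up to exponentially small tails. It is used, for instance, to construct the dynamics in infinite volume~\cite{NOS} and to prove clustering in gapped ground states~\cite{HK}. We refer to~\cite{NSY} for its fermionic form.

In the continuum, one must first control arbitrarily high momenta. This was achieved in~\cite{GNRS,HLS} by smearing the fields in the interaction, and recently, in one dimension, by restricting the class of initial states~\cite{LLS}. With the quantum Hall effect in mind, Bachmann and De~Nittis~\cite{BDN} wrote the interaction in terms of a frame of one-particle states whose overlaps decay exponentially, such as a lattice of coherent states in a Landau level. Their main result~\cite[Theorem~3.5]{BDN} is a Lieb-Robinson bound with a linear light cone. The framework has since been developed in~\cite{DN1,DN2,DN3}, where the dynamics under study are quasi-free. For the interacting bound, the only proof we know of is the original one. It iterates an integral inequality into a power series in time. The $j$th coefficient is a sum over chains of $j$ finite sets, and it is estimated by induction from an assumption that is uniform over all subsets of the lattice.

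In this note, we prove that theorem without the series. The Heisenberg equation for the annihilation operators $a_x(t)$ of the frame is a differential equation whose right hand side is an odd polynomial. Hence, if $U$ is a self-adjoint unitary, both $Ua_x(t)U$ and $-a_x(t)$ solve it, and the distance between these two solutions is
\begin{equation*}
\Vert Ua_x(t)U+a_x(t)\Vert=\Vert\{a_x(t),U\}\Vert .
\end{equation*}
If $U$ is a Majorana operator at the site $y$, the initial data differ only near $y$, up to exponential tails. Since polynomials are Lipschitz on the unit ball, the distance grows at most exponentially in time in a weighted maximum norm, and this is the Lieb-Robinson bound. The complete argument consists of Lemma~\ref{lem:Lipschitz} and the proof that follows it.

The individual ideas have precedents. For classical lattice systems, the existence of the dynamics and its speed of propagation have long been studied by comparing solutions of the equations of motion~\cite{LLL,MPPT}. The interpretation of a commutator as the response to a local unitary is familiar from~\cite{BHV}, and an odd self-adjoint unitary is used in~\cite{BO} to pass from bounds for even observables to bounds for odd ones. The closest argument that we know of is that of Wang and Hazzard~\cite{WH}, who control the anticommutators of lattice Majorana operators by a linear system of differential equations. Exponential weights are a standard tool for one-body propagation, and the related Combes-Thomas method is applied to Lieb-Robinson bounds in~\cite{BLPS,DN3}. Finally, the elementary expansion~\eqref{eq:expansion} below is also the first step in~\cite{BDN}. Our contribution is to arrange these ideas so that the estimate closes in one step for non-orthogonal frames and interactions of arbitrary degree.

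Section~\ref{sec:frames} recalls the notion of a localized frame. In Section~\ref{sec:LRB}, we introduce the interactions, prove the bound, construct the infinite volume dynamics, and end with some comments on the assumptions. No result of~\cite{BDN} enters the proofs.

\section{Localized frames}\label{sec:frames}

Throughout, $\caH$ is a separable Hilbert space and $(\Gamma,d)$ is a countable metric space. As in~\cite{BDN}, we suppose that
\begin{equation}\label{eq:m}
m_\epsilon:=\sup_{x\in\Gamma}\sum_{y\in\Gamma}\ep{-\epsilon d(x,y)}<\infty\qquad\text{for all }\epsilon>0 .
\end{equation}
A family $\{\chi_x\}_{x\in\Gamma}\subset\caH$ is a \emph{frame} if $\sum_x|\langle\chi_x,\psi\rangle|^2$ lies between two fixed positive multiples of $\Vert\psi\Vert^2$ for all $\psi\in\caH$. In particular, its linear span is dense. This density and~\eqref{eq:m} will be needed for the infinite volume limit, but not for the Lieb-Robinson bound.

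\begin{defn}[Localized frame~\cite{BDN}]\label{def:frame}
A frame of unit vectors is \emph{localized}, with constants $G\geqslant1$ and $\xi>0$, if
\begin{equation}\label{eq:overlap}
|\langle\chi_x,\chi_y\rangle|\leqslant G\ep{-\xi d(x,y)}\qquad\text{for all }x,y\in\Gamma .
\end{equation}
\end{defn}

\begin{ex}
Let $\ell_B$ be the magnetic length, and let $\Gamma\subset\R^2$ be a rectangular lattice with cells of area less than $2\pi\ell_B^2$. The coherent states centred at the points of $\Gamma$ form a frame of the lowest Landau level, see~\cite[Section~5]{BDN} and the references there. Their overlaps are
\begin{equation*}
|\langle\chi_x,\chi_y\rangle|=\ep{-|x-y|^2/(4\ell_B^2)}\leqslant\ep{\xi^2\ell_B^2}\,\ep{-\xi|x-y|},
\end{equation*}
so that this frame is localized for every $\xi>0$. \hfill$\blacktriangleleft$
\end{ex}

\section{A Lieb-Robinson bound by comparison of two solutions}\label{sec:LRB}

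\subsection{Many-body Hamiltonians}

\subsubsection{The CAR algebra}

We denote by $\caA$ the CAR algebra over $\caH$. Its generators $a(\psi)$ depend antilinearly on $\psi\in\caH$ and obey
\begin{equation*}
\{a(\psi),a(\phi)^*\}=\langle\psi,\phi\rangle{\bf 1},\qquad\{a(\psi),a(\phi)\}=0 .
\end{equation*}
We need two textbook facts~\cite[Section~5.2.2]{BR}: one has $\Vert a(\psi)\Vert=\Vert\psi\Vert$, and there is a $*$-automorphism $\Theta$, the \emph{parity}, such that $\Theta(a(\psi))=-a(\psi)$.

We fix a localized frame, set $a_x:=a(\chi_x)$, and let $a_x^\sharp$ stand for $a_x$ or $a_x^*$, the choice being independent at each occurrence. A \emph{monomial of degree $n$ over $Z\subset\Gamma$} is a product $a^\sharp_{z_1}\cdots a^\sharp_{z_n}$ with $z_1,\ldots,z_n\in Z$, not necessarily distinct.

\subsubsection{Interactions}

The letter $Z$ will always denote a finite, non-empty subset of $\Gamma$. The interactions are those of~\cite{BDN}, namely
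\begin{equation}\label{eq:interaction}
\Phi(Z)=\sum_{k=1}^{|Z|}f_k(Z)\big(M_k(Z)+M_k(Z)^*\big),
\end{equation}
where $f_k(Z)\in\R$ and $M_k(Z)$ is a monomial of degree $2k$ over $Z$. We measure their size by
\begin{equation*}
F(Z):=\sum_{k=1}^{|Z|}k^2|f_k(Z)| .
\end{equation*}

\begin{assumption}\label{hyp}
With $\xi$ as in~\eqref{eq:overlap}, the rate $0<\zeta<\xi$ is such that
\begin{equation}\label{eq:c}
c_\Phi(\zeta,\xi):=\sup_{x,y\in\Gamma}\ep{\zeta d(x,y)}\sum_{Z}F(Z)\,\ep{-\xi d(x,Z)}\,\ep{-\zeta d(Z,y)}<\infty .
\end{equation}
\end{assumption}

For comparison, the constant of~\cite[Assumption~3.3]{BDN}, where the $f_k(Z)$ are treated as non-negative, is
\begin{equation*}
C_\Phi(\zeta,\xi)=\sup_{y\in\Gamma}\sup_{Z'\subset\Gamma}\frac{\ep{\zeta d(y,Z')}}{\caD(Z')}\sum_{Z}F(Z)\,\caD(Z)\,\ep{-\xi d(Z',Z)}\,\ep{-\zeta d(Z,y)} .
\end{equation*}
Here $\caD(Z)=(1+\diam Z)^\nu$, and $\nu$ is the exponent of volume growth of $\Gamma$. Restricting to $Z'=\{x\}$, for which $\caD(Z')=1\leqslant\caD(Z)$, gives
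\begin{equation}\label{eq:comparison}
c_\Phi(\zeta,\xi)\leqslant C_\Phi(\zeta,\xi).
\end{equation}
It is assumed in~\cite{BDN} that, for some $\xi_0>0$, the constant $C_\Phi(\zeta,\xi')$ is finite whenever $0<\zeta<\xi'<\xi_0$. As $c_\Phi$ is non-increasing in its second argument, this implies Assumption~\ref{hyp} for all $0<\zeta<\min\{\xi,\xi_0\}$.

\subsection{The Lieb-Robinson bound}

For a finite set $\Lambda\subset\Gamma$, let
\begin{equation*}
H_\Lambda:=\sum_{Z\subset\Lambda}\Phi(Z),\qquad\tau_t^\Lambda(A):=\ep{\iu tH_\Lambda}A\,\ep{-\iu tH_\Lambda}\quad(A\in\caA).
\end{equation*}
Since $H_\Lambda\in\caA$, the Heisenberg equation $\frac{d}{dt}\tau_t^\Lambda(A)=\iu\tau_t^\Lambda([H_\Lambda,A])$ holds in norm.

\begin{thm}\label{thm:LR}
Consider a localized frame with constants $G,\xi$, an interaction~\eqref{eq:interaction}, and a rate $\zeta$ satisfying Assumption~\ref{hyp}. For all finite $\Lambda\subset\Gamma$, all $\gamma,\gamma'\in\Gamma$ and all $t\in\R$,
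\begin{equation}\label{eq:LR}
\big\Vert\big\{\tau_t^\Lambda(a^\sharp_\gamma),a^\sharp_{\gamma'}\big\}\big\Vert\leqslant G\,\ep{-\zeta(d(\gamma,\gamma')-v|t|)},\qquad v=\frac{8G\,c_\Phi(\zeta,\xi)}{\zeta}.
\end{equation}
\end{thm}

The statement of~\cite[Theorem~3.5]{BDN} is the same inequality with velocity $16G\,C_\Phi(\zeta,\xi)/\zeta$. By~\eqref{eq:comparison}, it follows from Theorem~\ref{thm:LR} whenever that velocity is finite.

We first check that the right hand side of the Heisenberg equation is Lipschitz.

\begin{lemma}\label{lem:Lipschitz}
For any two $*$-automorphisms $\alpha,\beta$ of $\caA$, any $Z$ and any $x\in\Gamma$,
\begin{equation*}
\big\Vert(\alpha-\beta)\big([\Phi(Z),a_x]\big)\big\Vert\leqslant8G\,F(Z)\,\ep{-\xi d(x,Z)}\max_{z\in Z}\Vert(\alpha-\beta)(a_z)\Vert .
\end{equation*}
\end{lemma}

\begin{proof}
Let $M=b_1\cdots b_{2k}$ be a monomial over $Z$. Moving $a_x$ through its factors gives
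\begin{equation}\label{eq:expansion}
[M,a_x]=\sum_{j=1}^{2k}(-1)^j\{b_j,a_x\}\,N_j,\qquad N_j:=b_1\cdots b_{j-1}b_{j+1}\cdots b_{2k},
\end{equation}
where each $\{b_j,a_x\}$ is a scalar of modulus at most $G\ep{-\xi d(x,Z)}$. The factors of $\alpha(N_j)$ and $\beta(N_j)$ all have norm one, so replacing them one at a time yields
\begin{equation*}
\Vert\alpha(N_j)-\beta(N_j)\Vert\leqslant\sum_{i\neq j}\Vert\alpha(b_i)-\beta(b_i)\Vert\leqslant2k\max_{z\in Z}\Vert(\alpha-\beta)(a_z)\Vert ,
\end{equation*}
where we used that $\alpha-\beta$ commutes with taking adjoints. Thus $M_k(Z)$ and $M_k(Z)^*$ each contribute a factor $(2k)^2|f_k(Z)|$, and these factors add up to $8F(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Replacing $\Phi$ by $-\Phi$ if necessary, we assume $t\geqslant0$. Let $U$ be either of the Majorana operators
\begin{equation*}
U_1:=a_{\gamma'}+a_{\gamma'}^*,\qquad U_2:=\iu(a_{\gamma'}-a_{\gamma'}^*).
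\end{equation*}
Then $U=U^*$ and $U^2={\bf1}$. We compare the $*$-automorphisms
\begin{equation*}
\alpha_t(A):=U\tau_t^\Lambda(A)U,\qquad\beta_t(A):=\Theta(\tau_t^\Lambda(A)).
\end{equation*}
As $\Theta(H_\Lambda)=H_\Lambda$, we have $\beta_t(a_x)=-\tau_t^\Lambda(a_x)$, and so
\begin{equation}\label{eq:difference}
(\alpha_t-\beta_t)(a_x)=U\{\tau_t^\Lambda(a_x),U\}.
\end{equation}
Define the continuous function
\begin{equation*}
u(t):=\max_{x\in\Lambda\cup\{\gamma\}}\ep{\zeta d(x,\gamma')}\,\Vert(\alpha_t-\beta_t)(a_x)\Vert .
\end{equation*}
Since $\Vert\{a_x,U\}\Vert=|\langle\chi_x,\chi_{\gamma'}\rangle|$ and $\zeta<\xi$, we have $u(0)\leqslant G$. The Heisenberg equation, Lemma~\ref{lem:Lipschitz} and~\eqref{eq:c} give, in this order,
\begin{align*}
\Big\Vert\frac{d}{dt}(\alpha_t-\beta_t)(a_x)\Big\Vert
&=\big\Vert(\alpha_t-\beta_t)\big([H_\Lambda,a_x]\big)\big\Vert\\
&\leqslant8G\sum_{Z\subset\Lambda}F(Z)\,\ep{-\xi d(x,Z)}\,\ep{-\zeta d(Z,\gamma')}\,u(t)
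\;\leqslant\;\zeta v\,\ep{-\zeta d(x,\gamma')}\,u(t).
\end{align*}
We integrate, multiply by $\ep{\zeta d(x,\gamma')}$ and maximize over $x$ to get
\begin{equation*}
u(t)\leqslant G+\zeta v\int_0^tu(s)\,ds .
\end{equation*}
The right hand side $R(t)$ satisfies $R'\leqslant\zeta vR$ and $R(0)=G$, whence $u(t)\leqslant G\ep{\zeta vt}$. By~\eqref{eq:difference},
\begin{equation*}
\Vert\{\tau_t^\Lambda(a_\gamma),U\}\Vert\leqslant G\,\ep{-\zeta(d(\gamma,\gamma')-vt)} .
\end{equation*}
Taking adjoints gives the same bound with $a_\gamma^*$ in place of $a_\gamma$. All four cases of~\eqref{eq:LR} follow, because $a^\sharp_{\gamma'}=\frac12(U_1\pm\iu U_2)$.
\end{proof}

\subsection{The infinite volume dynamics}

In~\cite[Corollary~3.6]{BDN}, the thermodynamic limit is deduced from the Lieb-Robinson bound. It also follows directly from Lemma~\ref{lem:Lipschitz}, applied now to the dynamics of two different volumes.

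\begin{cor}\label{cor:dynamics}
In the setting of Theorem~\ref{thm:LR}, let $\Lambda_1\subset\Lambda_2\subset\cdots$ be finite sets with union $\Gamma$. The norm limit $\tau_t(A):=\lim_{n}\tau_t^{\Lambda_n}(A)$ exists for all $A\in\caA$ and $t\in\R$. The maps $\tau_t$ form a strongly continuous group of $*$-automorphisms, and they satisfy~\eqref{eq:LR}.
\end{cor}

\begin{proof}
Taking $x=y=z$ in~\eqref{eq:c} shows that $\sum_{Z\ni z}F(Z)\leqslant c_\Phi(\zeta,\xi)$. Hence, for every $x$,
\begin{equation}\label{eq:J}
\sum_ZF(Z)\,\ep{-\xi d(x,Z)}\leqslant\sum_{z\in\Gamma}\ep{-\xi d(x,z)}\sum_{Z\ni z}F(Z)\leqslant m_\xi\,c_\Phi(\zeta,\xi)=:J .
\end{equation}
Fix $T>0$ with $8GJT<1$, write $\tau^n_t:=\tau_t^{\Lambda_n}$, and let
\begin{equation*}
\delta_n(x):=\sup_{p\geqslant n}\,\sup_{|t|\leqslant T}\Vert(\tau_t^p-\tau_t^n)(a_x)\Vert,\qquad\delta:=\sup_{x\in\Gamma}\,\limsup_{n\to\infty}\delta_n(x).
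\end{equation*}
Both quantities are at most $2$. For $p\geqslant n$,
\begin{equation*}
\frac{d}{dt}(\tau_t^p-\tau_t^n)(a_x)=\iu(\tau_t^p-\tau_t^n)\big([H_{\Lambda_n},a_x]\big)+\iu\tau_t^p\big([H_{\Lambda_p}-H_{\Lambda_n},a_x]\big).
\end{equation*}
We bound the first term by Lemma~\ref{lem:Lipschitz}. For the second, \eqref{eq:expansion} gives $\Vert[\Phi(Z),a_x]\Vert\leqslant4GF(Z)\ep{-\xi d(x,Z)}$. After integration,
\begin{equation*}
\delta_n(x)\leqslant8GT\sum_ZF(Z)\,\ep{-\xi d(x,Z)}\Big(\max_{z\in Z}\delta_n(z)+1_{\{Z\not\subset\Lambda_n\}}\Big).
\end{equation*}
The bracket is at most $3$, and for each fixed $Z$ its upper limit as $n\to\infty$ is at most $\delta$. By~\eqref{eq:J} and the reverse Fatou lemma, $\delta\leqslant8GJT\delta$, so that $\delta=0$.

Thus $\tau_t^n(a_x)$ converges uniformly for $|t|\leqslant T$, and so does $\tau_t^n(A)$ for any polynomial $A$ in the $a_x^\sharp$. These polynomials are dense in $\caA$, because the frame has dense span and $\Vert a(\psi)\Vert=\Vert\psi\Vert$. As the $\tau_t^n$ are isometries, the same convergence holds for all $A\in\caA$. Strong convergence of isometries is preserved under composition, so the identity $\tau^n_t=(\tau^n_{t/N})^N$ extends the convergence to all $t\in\R$, and the group law passes to the limit. The $*$-homomorphisms $\tau_t$ are therefore automorphisms. The map $t\mapsto\tau_t(A)$ is continuous on $[-T,T]$ as a uniform limit, and hence on $\R$ by the group law. Finally, \eqref{eq:LR} holds for $\tau_t$ since it is uniform in $\Lambda$.
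\end{proof}

\subsection{On the assumptions}

The supremum over sets $Z'$ and the weights $\caD$ in $C_\Phi$ serve, in~\cite{BDN}, to sum a chain of sets one link at a time. The proof of Theorem~\ref{thm:LR} never meets two interaction terms at once, and this is why the two-point condition~\eqref{eq:c} suffices. That condition is also easy to verify.

\begin{ex}
If $z$ is a point of $Z$ closest to $x$, then $d(x,y)\leqslant d(x,z)+\diam Z+d(Z,y)$. Grouping the sets in~\eqref{eq:c} according to this point gives
\begin{equation*}
c_\Phi(\zeta,\xi)\leqslant m_{\xi-\zeta}\,\sup_{z\in\Gamma}\sum_{Z\ni z}F(Z)\,\ep{\zeta\diam Z}.
\end{equation*}
For a density-density interaction, the only coefficients are the $f_2(\{x,y\})$. If their modulus is at most $f_0\ep{-\mu d(x,y)}$, we obtain $c_\Phi(\zeta,\xi)\leqslant4f_0\,m_{\xi-\zeta}\,m_{\mu-\zeta}$ for all $0<\zeta<\min\{\xi,\mu\}$. \hfill$\blacktriangleleft$
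\end{ex}

\begin{rem}
The argument does not depend on the decay being exponential. Let $\{\chi_x\}_{x\in\Gamma}$ be any unit vectors, and fix $\gamma'\in\Gamma$. Suppose that $w:\Gamma\to(0,\infty)$ and $K\geqslant0$ satisfy, for all $x\in\Gamma$,
\begin{equation*}
|\langle\chi_x,\chi_{\gamma'}\rangle|\leqslant w(x),\qquad\sum_ZF(Z)\max_{z\in Z}|\langle\chi_x,\chi_z\rangle|\,\max_{z\in Z}w(z)\leqslant Kw(x).
\end{equation*}
The proof of Lemma~\ref{lem:Lipschitz} holds with $\max_{z\in Z}|\langle\chi_x,\chi_z\rangle|$ in place of $G\ep{-\xi d(x,Z)}$. With the weight $1/w(x)$ in the definition of $u$, we find $u(t)\leqslant1+8K\int_0^tu(s)\,ds$ for $t\geqslant 0$, and hence
\begin{equation*}
\big\Vert\big\{\tau_t^\Lambda(a^\sharp_\gamma),a^\sharp_{\gamma'}\big\}\big\Vert\leqslant\ep{8K|t|}\,w(\gamma)
\end{equation*}
for all $\gamma\in\Gamma$, all $t\in\R$ and all finite $\Lambda$. \hfill$\blacktriangleleft$
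\end{rem}

\begin{thebibliography}{99}

\bibitem{BDN}
S.~Bachmann and G.~De~Nittis, \emph{Lieb-Robinson bounds in the continuum via localized frames}, arXiv:2406.15670 (2024). Statement numbers refer to the arXiv version.

\bibitem{BO}
C.~Bourne and Y.~Ogata, \emph{The classification of symmetry protected topological phases of one-dimensional fermion systems}, Forum Math. Sigma \textbf{9} (2021), e25; arXiv:2006.15232.

\bibitem{BLPS}
T.~Braester, H.~Luo, G.~Peykanu and S.~Solomakha, \emph{Lieb-Robinson bounds via the Combes-Thomas estimate}, arXiv:2610.28927 (2026).

\bibitem{BR}
O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BHV}
S.~Bravyi, M.~B.~Hastings and F.~Verstraete, \emph{Lieb-Robinson bounds and the generation of correlations and topological quantum order}, Phys. Rev. Lett. \textbf{97} (2006), 050401.

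\bibitem{DN1}
G.~De~Nittis, \emph{Asymptotic quasi-local structure induced by magnetic field}, arXiv:2609.26987 (2026).

\bibitem{DN2}
G.~De~Nittis, \emph{Interacting framework for the free magnetic dynamics}, arXiv:2611.25285 (2026).

\bibitem{DN3}
G.~De~Nittis, \emph{Perturbed free magnetic dynamics}, arXiv:2612.14099 (2026).

\bibitem{GNRS}
M.~Gebert, B.~Nachtergaele, J.~Reschke and R.~Sims, \emph{Lieb-Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\R^d$}, Ann. Henri Poincar\'e \textbf{21} (2020), 3609--3637.

\bibitem{HK}
M.~B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Commun. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{HLS}
B.~Hinrichs, M.~Lemm and O.~Siebert, \emph{On Lieb-Robinson bounds for a class of continuum fermions}, arXiv:2310.17736 (2023).

\bibitem{LLL}
O.~E.~Lanford, J.~L.~Lebowitz and E.~H.~Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. \textbf{16} (1977), 453--461.

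\bibitem{LLS}
M.~Lemm, H.~Lu and H.~P.~Singh, \emph{Lieb-Robinson bound for one-dimensional continuum fermions}, arXiv:2611.11655 (2026).

\bibitem{LR}
E.~H.~Lieb and D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{MPPT}
C.~Marchioro, A.~Pellegrinotti, M.~Pulvirenti and L.~Triolo, \emph{Velocity of a perturbation in infinite lattice systems}, J. Stat. Phys. \textbf{19} (1978), 499--510.

\bibitem{NOS}
B.~Nachtergaele, Y.~Ogata and R.~Sims, \emph{Propagation of correlations in quantum lattice systems}, J. Stat. Phys. \textbf{124} (2006), 1--13.

\bibitem{NSY}
B.~Nachtergaele, R.~Sims and A.~Young, \emph{Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. \textbf{717} (2018), 93--115.

\bibitem{WH}
Z.~Wang and K.~R.~A.~Hazzard, \emph{Tightening the Lieb-Robinson bound in locally interacting systems}, PRX Quantum \textbf{1} (2020), 010303; arXiv:1908.03997.

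\end{thebibliography}

\end{document}
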